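\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\keywords{Clark measure, rational inner function, non-tangential limit}

\begin{document}
\title[Clark measures via slices]{Clark measures for rational inner functions via slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, elementary proofs of the theorems of Bickel, Cima, and Sola that describe the Clark measures and Clark isometries of degree $(n,1)$ rational inner functions on the bidisk. The formula for the measures is obtained, for generic and exceptional parameters at once, by subtracting the boundary poles of a one-variable slice and applying Poisson's formula. Our proof that the isometries are given by non-tangential limits replaces Agler decompositions with Lagrange interpolation and is valid in every degree.
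\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disk and $\T$ the unit circle, and let $\phi\colon\D^2\to\D$ be \emph{inner}, that is, analytic with unimodular boundary values almost everywhere on $\T^2$. For $\alpha\in\T$, the \emph{Clark measure} $\sigma_\alpha$ is the finite positive Borel measure on $\T^2$ determined by
\begin{equation}\label{eqn:def}
u_\alpha(z):=\frac{1-|\phi(z)|^2}{|\alpha-\phi(z)|^2}=\int_{\T^2}P_{z_1}(\zeta_1)P_{z_2}(\zeta_2)\,d\sigma_\alpha(\zeta),\qquad z\in\D^2,
\end{equation}
where $P_v(\xi)=(1-|v|^2)/|\xi-v|^2$ is the Poisson kernel of the disk. The one-variable theory is presented in \cite{CMR}, and its extension to polydisks was taken up by Doubtsov \cite{D}. In \cite{BCS}, Bickel, Cima, and Sola computed these measures, and the isometries attached to them, for all rational inner functions of degree $(n,1)$. The purpose of this paper is to derive both of their main theorems from basic one-variable function theory.

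\subsection{Notation and Setup}
Throughout, $m$ and $m_2$ are the normalized Lebesgue measures on $\T$ and $\T^2$. We write $f^*(\zeta)$ for the non-tangential limit of $f$ at $\zeta\in\T^2$: each $z_i$ tends to $\zeta_i$ within a Stolz angle, with no relation imposed between the two rates. A finite measure on $\T^2$ with Poisson integral $u$ is the weak-$\star$ limit of $u(r\zeta)\,dm_2(\zeta)$ as $r\nearrow1$, and so it is determined by $u$; see \cite[Chapter 2]{Rud}.

The \emph{model space} $K_\phi=H^2(\D^2)\ominus\phi H^2(\D^2)$ is the closed span of its reproducing kernels
\[k_w(z)=\big(1-\overline{\phi(w)}\phi(z)\big)C_w(z),\qquad C_w(z)=\frac{1}{(1-z_1\bar w_1)(1-z_2\bar w_2)},\qquad w\in\D^2.\]
The \emph{Clark isometry}, constructed in \cite{D}, is the linear isometry $J_\alpha\colon K_\phi\to L^2(\sigma_\alpha)$ with $J_\alpha k_w=(1-\alpha\overline{\phi(w)})C_w$ for all $w\in\D^2$.

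A rational inner function, or RIF, of degree $(n_1,n_2)$ can be written as
\[\phi=\frac{\tilde p}{p},\qquad \tilde p(z)=z_1^{n_1}z_2^{n_2}\,\overline{p(1/\bar z_1,1/\bar z_2)},\]
where the polynomial $p$ has degree at most $n_i$ in $z_i$, has no zeros in $\D^2$, and is coprime to $\tilde p$; see \cite[Chapter 5]{Rud}. All of our RIFs are nonconstant. Since $|p|=|\tilde p|$ on $\T^2$, the zeros of $p$ on $\T^2$ are common zeros of two coprime polynomials, and there are only finitely many of them. In degree $(n,1)$, where as in \cite{BCS} we take $n\ge1$, we have
\[p(z)=p_1(z_1)+z_2p_2(z_1),\qquad \tilde p(z)=z_2\tilde p_1(z_1)+\tilde p_2(z_1),\]
with $\tilde p_i(z_1)=z_1^n\,\overline{p_i(1/\bar z_1)}$.

\subsection{Overview of Results}
The main theorems are phrased in terms of the following data from \cite{BCS}.

\begin{definition}\label{def:1}
Let $\phi=\tilde p/p$ have degree $(n,1)$, and list the zeros of $p$ on $\T^2$ as $(\tau_1,\lambda_1),\dots,(\tau_N,\lambda_N)$. For $\alpha\in\T$, set
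\[B_\alpha=\frac{\tilde p_1-\alpha p_2}{\alpha p_1-\tilde p_2}\qquad\text{and}\qquad W_\alpha=\frac{|p_1|^2-|p_2|^2}{|\tilde p_1-\alpha p_2|^2},\]
where $B_\alpha$ is reduced to lowest terms and $W_\alpha$ is considered on $\T$. Call $\alpha$ \emph{exceptional} if $\alpha=\phi^*(\tau_k,\lambda_k)$ for some $k$, and \emph{generic} if not.
\end{definition}

The existence of the limits $\phi^*(\tau_k,\lambda_k)$ will come out of the proof of the first theorem, which is \cite[Theorem 1.2]{BCS}.

\begin{theorem}\label{thm:clark}
Let $\phi$ be a degree $(n,1)$ RIF and let $\alpha\in\T$. Then, for every $f\in L^1(\sigma_\alpha)$,
\[\int_{\T^2}f\,d\sigma_\alpha=\int_\T f\big(\zeta,\overline{B_\alpha(\zeta)}\big)W_\alpha(\zeta)\,dm(\zeta)+\sum_{k=1}^Nc_k^\alpha\int_\T f(\tau_k,\zeta)\,dm(\zeta).\]
If $\phi^*(\tau_k,\lambda_k)\ne\alpha$, then $c_k^\alpha=0$. If $\phi^*(\tau_k,\lambda_k)=\alpha$, then $c_k^\alpha=|\frac{\partial\phi}{\partial z_1}(\tau_k,z_2)|^{-1}>0$ for all $z_2\in\D$.
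\end{theorem}

The second theorem is \cite[Theorem 1.3]{BCS}.

\begin{theorem}\label{thm:isom}
Let $\phi$ be a degree $(n,1)$ RIF and let $\alpha\in\T$.
\begin{itemize}
\item[i.] If $f\in K_\phi$, then $f^*$ exists and equals $J_\alpha f$ at $\sigma_\alpha$-almost every point.
\item[ii.] The isometry $J_\alpha$ is unitary precisely when $\alpha$ is generic.
\end{itemize}
\end{theorem}

In \cite{BCS}, the generic case of Theorem \ref{thm:clark} is proved by applying Poisson's formula to $u_\alpha(\cdot,z_2)$. Most of the work lies in the exceptional case. That case uses a description of the level sets of $\phi$ based on Knese's local theory \cite{Kne15}, weak-$\star$ approximation by generic Clark measures, a cutoff argument, and Carath\'eodory's theorem. Anderson, Bergqvist, Bickel, Cima, and Sola \cite{ABBCS} extended the formula and the unitarity criterion to all degrees. They rely on analytic parametrizations of level sets and again treat the two cases separately. Calzi \cite{Cal} handles all $\alpha$ together, on any bounded symmetric domain, using a disintegration along circles, dimension estimates for algebraic sets, and the coarea formula. His result expresses $\sigma_\alpha$ through Hausdorff measure on the level set, so the graph and the lines must still be identified in order to reach Theorem \ref{thm:clark}.

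Our proof keeps the slicing and the algebra of the generic case \cite[Proposition 3.8]{BCS}, but allows the slice to have poles on $\T$. The mass contributed by each pole is positive and depends analytically on $z_2$, so it is constant. This observation is due to Agler, McCarthy, and Young \cite[Theorem 3.2]{AMY}, who used it for angular gradients on faces of the bidisk; see also Luger and Nedic \cite{LN} on the restriction of pluriharmonic measures to coordinate hyperplanes. Here it produces the vertical lines, their masses, and the values $\phi^*(\tau_k,\lambda_k)$ in a single step. We need no limit in $\alpha$, no analysis near the singularities, and no advance knowledge of the support of $\sigma_\alpha$.

Section \ref{sec:RIF} contains the slice formula, and Section \ref{sec:n1} deduces Theorem \ref{thm:clark} and Theorem \ref{thm:isom}(ii). Section \ref{sec:J} proves Theorem \ref{thm:isom}(i), an analogue of Poltoratski's theorem \cite{Pol}. The proof in \cite{BCS} rests on an Agler decomposition of $K_\phi$. We instead recover $f$ from finitely many slices by Lagrange interpolation, which works for RIFs of any degree. This extension appears to be new. For general inner functions, Aleksandrov and Doubtsov \cite{AD} obtained radial limits $\sigma_\alpha$-a.e.\ for functions in a subspace of $K_\phi$, the small model space. We close with an example in Section \ref{sec:ex}.

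\section{Slices of General RIFs}\label{sec:RIF}

We start from a classical one-variable formula (compare \cite[Chapter 9]{CMR}), whose proof takes only a few lines.

\begin{lemma}\label{lem:one}
Let $\psi$ be analytic near $\overline\D$ with $\psi(\D)\subseteq\D$, and let $\alpha\in\T$. Set $u=(1-|\psi|^2)/|\alpha-\psi|^2$ and $S=\{\tau\in\T:\psi(\tau)=\alpha\}$. Then $S$ is finite, $\bar\alpha\tau\psi'(\tau)>0$ for $\tau\in S$, the function $u$ is bounded on $\T\setminus S$, and
\[u(z)=\int_\T P_z(\zeta)u(\zeta)\,dm(\zeta)+\sum_{\tau\in S}\frac{P_z(\tau)}{|\psi'(\tau)|},\qquad z\in\D.\]
\end{lemma}

\begin{proof}
The function $H=(\alpha+\psi)/(\alpha-\psi)$ is meromorphic near $\overline\D$ and has real part $u$. Its poles in $\overline\D$ are the points of $S$, so $S$ is finite. Near $\tau\in S$, write $H(z)\sim\gamma(1-\bar\tau z)^{-d}$ with $\gamma\ne0$ and $d\ge1$. Taking $z=\tau(1-\epsilon e^{i\theta})$ and letting $\epsilon\searrow0$, we see from $\Re H>0$ on $\D$ that $\Re(\gamma e^{-id\theta})\ge0$ for all $|\theta|<\pi/2$. This forces $d=1$ and $\gamma>0$. Computing the residue gives $\gamma=2/(\bar\alpha\tau\psi'(\tau))$, so $\bar\alpha\tau\psi'(\tau)>0$ and
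\[G(z)=H(z)-\sum_{\tau\in S}\frac{1}{|\psi'(\tau)|}\,\frac{\tau+z}{\tau-z}\]
is analytic near $\overline\D$. Since $\Re G=u$ on $\T\setminus S$, the function $u$ is bounded there, and Poisson's formula for $\Re G$ is the stated identity.
\end{proof}

Now let $\phi=\tilde p/p$ be a RIF of any degree. For $\tau\in\T$, Hurwitz's theorem shows that $p(\tau,\cdot)=\lim_{r\nearrow1}p(r\tau,\cdot)$ either has no zeros in $\D$ or vanishes identically. The latter is impossible, since $z_1-\tau$ would then divide both $p$ and $\tilde p$. Thus $p$ has no zeros on $\overline\D\times\D$, and $\phi$ is analytic near this set and bounded by $1$ on it. Define
\[S_\alpha=\{\tau\in\T:\phi(\tau,0)=\alpha\}.\]
By the maximum principle applied to $\phi(\tau,\cdot)$,
\begin{equation}\label{eqn:S}
S_\alpha=\{\tau\in\T:\phi(\tau,z_2)=\alpha\}\qquad\text{for every }z_2\in\D.
\end{equation}
In particular, the quotient in \eqref{eqn:def} defines $u_\alpha(\zeta,z_2)\ge0$ for $\zeta\in\T\setminus S_\alpha$ and $z_2\in\D$.

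\begin{proposition}\label{prop:slice}
The set $S_\alpha$ is finite. For $\tau\in S_\alpha$, the number $c_\tau=|\frac{\partial\phi}{\partial z_1}(\tau,z_2)|^{-1}$ lies in $(0,\infty)$ and is independent of $z_2\in\D$, and
\begin{equation}\label{eqn:slice}
u_\alpha(z)=\int_\T P_{z_1}(\zeta)\,u_\alpha(\zeta,z_2)\,dm(\zeta)+\sum_{\tau\in S_\alpha}c_\tau P_{z_1}(\tau),\qquad z\in\D^2.
\end{equation}
Moreover, $\phi^*(\tau,\lambda)=\alpha$ for all $\tau\in S_\alpha$ and $\lambda\in\T$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:one} to $\psi=\phi(\cdot,z_2)$, for which $S=S_\alpha$ by \eqref{eqn:S}. For $\tau\in S_\alpha$, the function $z_2\mapsto\bar\alpha\tau\frac{\partial\phi}{\partial z_1}(\tau,z_2)$ is analytic and positive on $\D$, hence constant. This proves \eqref{eqn:slice}. All terms in \eqref{eqn:slice} are nonnegative, so
\[c_\tau P_{z_1}(\tau)\le u_\alpha(z)\le|\alpha-\phi(z)|^{-2}.\]
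As $z_1\to\tau$ non-tangentially, the left side tends to infinity, and so $\phi(z)\to\alpha$ uniformly in $z_2$.
\end{proof}

\section{The Degree $(n,1)$ Case}\label{sec:n1}

In this section, $\phi$ has degree $(n,1)$, so that $\phi(\cdot,0)=\tilde p_2/p_1$ and $p_1=p(\cdot,0)$ has no zeros on $\overline\D$. Fix $\alpha\in\T$ and set
\[a=\alpha p_1-\tilde p_2,\qquad b=\tilde p_1-\alpha p_2.\]
Then
\begin{equation}\label{eqn:ab}
(\alpha p-\tilde p)(z)=a(z_1)-z_2b(z_1),\qquad b(z_1)=\alpha z_1^n\,\overline{a(1/\bar z_1)}.
\end{equation}
The second identity shows that $B_\alpha=b/a$ is unimodular on $\T$. Since $a=p_1\cdot(\alpha-\phi(\cdot,0))$, the zeros of $a$ in $\overline\D$ are exactly the points of $S_\alpha$.

\subsection{The Clark Measure Formula}
It remains only to identify the terms in \eqref{eqn:slice}.

\begin{proof}[Proof of Theorem \ref{thm:clark}]
Let $\zeta\in\T\setminus S_\alpha$ and $z_2\in\D$. Using $\tilde p_i(\zeta)=\zeta^n\overline{p_i(\zeta)}$ and \eqref{eqn:ab}, and evaluating $p_1,p_2,a,b$ at $\zeta$, we find
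\[
\begin{aligned}
u_\alpha(\zeta,z_2)&=\frac{|p_1+z_2p_2|^2-|z_2\bar p_1+\bar p_2|^2}{|a-z_2b|^2}\\
&=\frac{|p_1|^2-|p_2|^2}{|b|^2}\cdot\frac{1-|z_2|^2}{|a/b-z_2|^2}
=W_\alpha(\zeta)\,P_{z_2}\big(\overline{B_\alpha(\zeta)}\big).
\end{aligned}
\]
In particular, $W_\alpha=u_\alpha(\cdot,0)$ is nonnegative, and it is bounded by Lemma \ref{lem:one}. Let $\mu_\alpha$ be the image of $W_\alpha\,dm$ under the map $\zeta\mapsto(\zeta,\overline{B_\alpha(\zeta)})$. By \eqref{eqn:slice}, the two sides of
\[\sigma_\alpha=\mu_\alpha+\sum_{\tau\in S_\alpha}c_\tau\,\delta_\tau\otimes m\]
have the same Poisson integral. They are therefore equal as measures, and we may integrate any $f\in L^1(\sigma_\alpha)$ against both.

Finally, we identify $S_\alpha$. For $\tau\in\T$, the polynomial $p_1(\tau)+z_2p_2(\tau)$ has at most one zero. It has a zero on $\T$ exactly when $|p_2(\tau)|=|p_1(\tau)|$, that is, when $|\phi(\tau,0)|=1$. So the $\tau_k$ are distinct, and they are the points of $\T$ where $\phi(\cdot,0)$ is unimodular. The last assertion of Proposition \ref{prop:slice}, applied with the parameter $\phi(\tau_k,0)$, gives
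\begin{equation}\label{eqn:nt}
\phi^*(\tau_k,\lambda_k)=\phi(\tau_k,0).
\end{equation}
Hence $S_\alpha=\{\tau_k:\phi^*(\tau_k,\lambda_k)=\alpha\}$, and the theorem follows.
\end{proof}

\subsection{Unitarity of $J_\alpha$}
With the measure in hand, we can test directly whether $J_\alpha$ is onto.

\begin{proof}[Proof of Theorem \ref{thm:isom}(ii)]
The range of $J_\alpha$ is the closed span of the functions $C_w$. Expanding $C_w$ in powers of $\bar w$, we see that $J_\alpha$ is unitary if and only if no nonzero $g\in L^2(\sigma_\alpha)$ satisfies
\begin{equation}\label{eqn:ann}
\int_{\T^2}\zeta_1^i\zeta_2^j\,g(\zeta)\,d\sigma_\alpha(\zeta)=0\qquad\text{for all }i,j\ge0.
\end{equation}
(This is a form of Doubtsov's criterion \cite[Theorem 3.2]{D}.) If $\alpha$ is exceptional, then some $c_k^\alpha>0$, and as in \cite{BCS} the corresponding line is an obstruction. Indeed, by Theorem \ref{thm:clark}, the function $g$ equal to $\zeta_2$ on $\{\tau_k\}\times\T$ and to $0$ elsewhere satisfies \eqref{eqn:ann} and has $\|g\|^2=c_k^\alpha$.

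If $\alpha$ is generic, then $a$ has no zeros in $\overline\D$. By \eqref{eqn:ab}, $b$ has degree $n\ge1$ and all of its zeros lie in $\D$. Thus $B_\alpha$ is analytic near $\overline\D$ and vanishes at some point of $\D$. Suppose $g$ satisfies \eqref{eqn:ann}, and set $h(\zeta)=g(\zeta,\overline{B_\alpha(\zeta)})W_\alpha(\zeta)$, which is in $L^2(\T)$ because $W_\alpha$ is bounded. By Theorem \ref{thm:clark},
\[\int_\T\zeta^i\,\overline{B_\alpha(\zeta)}^{\,j}h(\zeta)\,dm(\zeta)=0\qquad\text{for all }i,j\ge0,\]
so $h\in B_\alpha^jH^2(\D)$ for every $j$. Then $h$ is an $H^2(\D)$ function with a zero of infinite order. Hence $h=0$, and $g=0$ in $L^2(\sigma_\alpha)$.
\end{proof}

\section{Boundary Values and $J_\alpha$}\label{sec:J}

We now return to RIFs of arbitrary degree. The next result contains Theorem \ref{thm:isom}(i).

\begin{proposition}\label{prop:J}
Let $\phi=\tilde p/p$ be a RIF of degree $(n_1,n_2)$ and let $\alpha\in\T$. If $f\in K_\phi$, then $f^*$ exists and equals $J_\alpha f$ at $\sigma_\alpha$-almost every point.
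\end{proposition}

The proof begins with an orthogonality relation familiar from the theory of Bernstein--Szeg\H{o} measures \cite{Kne08}, and it ends with the density argument of \cite[Proposition 3.12]{BCS}.

\begin{proof}
Call a linear map $A$ from $K_\phi$ to the analytic functions on $\D^2$ \emph{regular} if $(Af)^*$ exists $\sigma_\alpha$-a.e.\ for each $f$, and $f\mapsto(Af)^*$ is bounded from $K_\phi$ to $L^2(\sigma_\alpha)$. Sums and polynomial multiples of regular maps are regular. We claim that $f\mapsto pf$ is regular.

Each $f\in K_\phi$ is orthogonal to $z_1^jz_2^k\tilde p\in\phi H^2(\D^2)$ for all $j,k\ge0$. Since $\overline{\tilde p}=\bar\zeta_1^{n_1}\bar\zeta_2^{n_2}p$ on $\T^2$, this says that the Taylor coefficient of $z_1^{n_1+j}z_2^{n_2+k}$ in $pf$ is zero. Thus $pf=F_1+F_2$, where $F_i$ is analytic on $\D^2$ and is a polynomial of degree less than $n_i$ in $z_i$. Let $\Lambda_i$ denote Lagrange interpolation in the variable $z_i$ at $n_i$ fixed distinct points of $\D$, with $\Lambda_i=0$ if $n_i=0$. These two operators commute and $\Lambda_iF_i=F_i$. Therefore $(I-\Lambda_1)(I-\Lambda_2)(pf)=0$, that is,
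\[pf=\Lambda_1(pf)+\Lambda_2(pf)-\Lambda_1\Lambda_2(pf).\]
The right side is a finite sum of terms $f(s,z_2)$, $f(z_1,v)$, and $f(s,v)$, where $s$ and $v$ are interpolation nodes, each multiplied by a polynomial that does not depend on $f$. The first two kinds of terms define regular maps by Lemma \ref{lem:reg} below, and the third does because point evaluations are bounded. This proves the claim.

By Lemma \ref{lem:ae} below, $\tilde p=\alpha p$ holds $\sigma_\alpha$-a.e., so in $L^2(\sigma_\alpha)$ we have
\[(pk_w)^*=\big(p-\overline{\phi(w)}\tilde p\big)C_w=p\,J_\alpha k_w.\]
The bounded operators $f\mapsto(pf)^*$ and $f\mapsto pJ_\alpha f$ thus agree on the kernels, and hence on $K_\phi$. The same lemma gives $p\ne0$ $\sigma_\alpha$-a.e., so we may divide by $p$.
\end{proof}

We now supply the two lemmas. The first uses the bounded-kernel argument of Ahern and Clark \cite{AC}; see also \cite[(VI-4)]{Sar}.

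\begin{lemma}\label{lem:reg}
For each $v\in\D$, the maps $f\mapsto f(z_1,v)$ and $f\mapsto f(v,z_2)$ are regular.
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat the first map. Only the image of $\sigma_\alpha$ under $\zeta\mapsto\zeta_1$ is then relevant. This image has Poisson integral $u_\alpha(\cdot,0)$, so by Lemma \ref{lem:one} it is at most a constant multiple of $m+\sum_{\tau\in S_\alpha}\delta_\tau$. For the measure $m$, the required limits and bound follow from Fatou's theorem and the Cauchy--Schwarz estimate
\[\|f(\cdot,v)\|_{H^2(\D)}\le(1-|v|^2)^{-1/2}\|f\|_{H^2(\D^2)}.\]
Now fix $\tau\in S_\alpha$. The function $\phi(\cdot,v)$ is analytic near $\overline\D$ and equals $\alpha$ at $\tau$, so
\[\|k_{(z_1,v)}\|^2=\frac{1-|\phi(z_1,v)|^2}{(1-|z_1|^2)(1-|v|^2)}\le M\,\frac{|\tau-z_1|}{1-|z_1|}\]
for some constant $M$. Hence the functionals $f\mapsto f(z_1,v)$ on $K_\phi$ are uniformly bounded for $z_1$ in any Stolz angle at $\tau$. As $z_1\to\tau$ in that angle, they converge on each kernel $k_w$. They therefore converge on all of $K_\phi$, and the limit is a bounded functional.
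\end{proof}

In degree $(n,1)$, the second lemma can be read off from Theorem \ref{thm:clark}. It is also known in general (see \cite[Section 2]{BCS}), and has the following direct proof.

\begin{lemma}\label{lem:ae}
We have $\tilde p=\alpha p\ne0$ at $\sigma_\alpha$-almost every point.
\end{lemma}

\begin{proof}
The measures $u_\alpha(r\zeta)\,dm_2(\zeta)$ converge weak-$\star$ to $\sigma_\alpha$, and $|\alpha p-\tilde p|^2u_\alpha=|p|^2-|\tilde p|^2$ on $\D^2$. Since $p$ and $\tilde p$ are uniformly continuous on $\overline\D^2$,
\[\int_{\T^2}|\alpha p-\tilde p|^2\,d\sigma_\alpha=\lim_{r\nearrow1}\int_{\T^2}\big(|p(r\zeta)|^2-|\tilde p(r\zeta)|^2\big)\,dm_2(\zeta)=0.\]
Next, for $\zeta\in\T^2$, equation \eqref{eqn:def} and Harnack's inequality for $\lambda\mapsto u_\alpha(\lambda\zeta)$ give
\[\Big(\frac{1+r}{1-r}\Big)^2\sigma_\alpha(\{\zeta\})\le u_\alpha(r\zeta)\le\frac{1+r}{1-r}\,u_\alpha(0).\]
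Letting $r\nearrow1$ shows that $\sigma_\alpha(\{\zeta\})=0$. So the finitely many zeros of $p$ on $\T^2$ form a null set.
\end{proof}

\section{An Example}\label{sec:ex}

By \eqref{eqn:nt}, the exceptional values and the masses of the lines are all visible in the single slice $\phi(\cdot,0)$.

\begin{example}
Let $p(z)=2-z_1^n-z_2$, so that
\[\phi(z)=\frac{2z_1^nz_2-z_1^n-z_2}{2-z_1^n-z_2},\qquad\phi(z_1,0)=\frac{-z_1^n}{2-z_1^n}.\]
On $\T$, this slice is unimodular exactly at the $n$th roots of unity. At each of them, it equals $-1$ and its derivative has modulus $2n$. Thus $-1$ is the only exceptional value, and $J_\alpha$ is unitary if and only if $\alpha\ne-1$. For $\alpha=-1$, we have $a=b=2(z_1^n-1)$, which gives $B_{-1}=1$ and $W_{-1}=\frac12$. Theorem \ref{thm:clark} then yields
\[\sigma_{-1}=\frac12\,m\otimes\delta_1+\frac1{2n}\sum_{\tau^n=1}\delta_\tau\otimes m.\]
When $n=1$, this is the measure found in \cite[Example 4.3]{D}.\hfill$\blacklozenge$
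\end{example}

\end{document}
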